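# Global flows of fat slits and the zero-dispersion limit of the KP-I equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conformal maps of fat slits give local solutions of the dispersionless KP hierarchy. We prove that a bounded family of slits or fat slits, of arbitrary shape and regularity, generates a unique generalized solution for all real times, and that this solution continues the classical one. An area theorem shows that the dispersionless KP equation holds exactly where the state is still a fat slit, possibly a degenerate one. We deduce a Lax–Levermore theorem for KP-I in two space dimensions. For non-resonant multi-soliton solutions with bounded spectrum, strong convergence of the Cauchy data implies weak convergence at all times, to a limit that depends only on the limiting data. The conclusion fails if resonant solutions are admitted.

## 1. Introduction

Dispersionless integrable hierarchies can be realized as deformations of conformal maps. Gibbons and Tsarev [2] described finite-dimensional reductions of the dispersionless KP (dKP) hierarchy by slits in the upper half plane $\mathbb H$. Zabrodin [1] replaced slits by *fat slits*, domains of positive area resting on the real axis. Their conformal maps $z(p)=p-u/p+\dots$, as functions of harmonic moments $T_k$, satisfy
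$$
\partial_{T_k}z=\{B_k,z\}:=\partial_pB_k\,\partial_{T_1}z-\partial_{T_1}B_k\,\partial_pz,\qquad B_k=(z^k)_{\ge0},\tag{1.1}
$$
and their Coulomb energy is the dispersionless tau-function. This construction is local in time and requires an analytic boundary with acute contact angles. It leaves open how to continue the flows when the boundary degenerates, how ordinary slits arise as a limit, and in what sense the result approximates KP.

For KdV, the last question was answered past breaking by Lax and Levermore [3]. For KP there are formal averaging theories [4, 5], numerical studies [6] and formal kinetic equations for soliton gases [7]. Zero-dispersion limits for KP-II have recently been approached through Airy processes [8]. We know of no Lax–Levermore theorem for the KP-I equation
$$
(4u_t+12uu_x+\hbar^2u_{xxx})_x=3u_{yy}.\tag{1.2}
$$

Our aim is to answer the three questions together. Put $(x,y,t)=(T_1,T_2,T_3)$ and $\theta_T(z)=\sum_kT_k\operatorname{Im}z^k$. A finite positive measure $m$ on a bounded part of $\mathbb H$ defines
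$$
\tau=\sum_{n\ge0}\frac1{n!}\int\prod_{i<j}\left|\frac{z_i-z_j}{z_i-\bar z_j}\right|^2\prod_{j=1}^n e^{2\theta_T(z_j)/\hbar}\,dm(z_j),\qquad F^\hbar=\hbar^2\log\tau,\qquad u^\hbar=\partial_x^2F^\hbar .\tag{1.3}
$$
The function $u^\hbar$ is a smooth real solution of (1.2). Discrete measures give the non-resonant multi-soliton solutions. Absolutely continuous measures give the Coulomb gas near a conducting wall, whose formal limit was identified with fat slits in [9]. We prove the following.

1. The dKP flows extend to commuting flows that exist for all times and depend continuously on the data (Theorem 1). They agree with classical solutions (Theorem 3).
2. The defect in the dKP equation is an explicit nonnegative integral, which vanishes precisely on fat slits and their degenerations (Theorem 2). This is a converse to the result of [1].
3. Let $m=m_\hbar$ be arbitrary measures on a fixed bounded set, subject to a decay bound on the data at $x=-\infty$. If $u^\hbar|_{t=0}\to u_0$ in $L^2_{\rm loc}$, then $u^\hbar$ converges weakly for every $t$. The limit depends only on $u_0$ and is given by a concave variational problem (Theorem 5).
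4. Outside the class (1.3), an exponentially small change of the data can change the limit (Theorem 6).

The variational problem follows the pattern of [3]. Green energy problems for soliton gases were studied in [10], and height functions and convex principles for generalized hydrodynamics in [11]. Solving dispersionless Lax equations through invariants of characteristics goes back to [12]. Our notion of solution is modelled on Kružkov's entropy condition and Minty's monotonicity method.

## 2. Fat slits, conformal maps and Green potentials

### 2.1. Green potentials

Write $z=\xi+i\eta$. Fix $R>0$ and let $\mathsf D=\{z\in\mathbb H:|z|\le R\}$. Set
$$
g(z,\zeta)=\log\left|\frac{z-\bar\zeta}{z-\zeta}\right|,\qquad G\nu=\int g(\cdot,\zeta)\,d\nu(\zeta),\qquad \|\nu\|^2=\int G\nu\,d\nu .
$$
Then $\Delta G\nu=-2\pi\nu$. We use the following standard facts [13].

The operator $G$ identifies the Hilbert space $\mathcal E$ of distributions of finite energy with the completion $\mathcal H$ of $C_c^\infty(\mathbb H)$ in the Dirichlet norm. Functions in $\mathcal H$ are taken quasi-continuous, and pointwise statements about them are understood off a polar set. The positive measures of finite energy carried by $\mathsf D$ form a weakly closed cone $\mathcal M\subset\mathcal E$. They do not charge polar sets, and
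$$
\int f\,d\mu=\frac1{2\pi}\int\nabla f\cdot\nabla G\mu\qquad(f\in\mathcal H,\ \mu\in\mathcal M).
$$

Let $\omega_k$ be the signed measure with density $\frac k\pi R^{k-1}\sin k\phi$ on the semicircle $z=Re^{i\phi}$. Its potential is $\operatorname{Im}z^k$ on $\mathsf D$ and $-R^{2k}\operatorname{Im}z^{-k}$ outside. Also $|\omega_k|\le C_k\omega_1$, where $C_k=k^2R^{k-1}$.

A time $T$ always has finitely many nonzero entries, and $e=(1,0,\dots)$. Put $\omega_T=\sum T_k\omega_k$ and $c(T)=\sum_{k\ge2}C_k|T_k|$. Then
$$
G\omega_T=\theta_T\ \text{ on }\mathsf D,\qquad (T_1-c(T))\,\omega_1\le\omega_T\le(T_1+c(T))\,\omega_1 .\tag{2.1}
$$
The moments $V_k(\mu)=2\int\operatorname{Im}z^k\,d\mu$ are weakly continuous on $\mathcal M$. For $|z|>R$ we have $-G\mu=\operatorname{Im}\sum_kV_k(\mu)z^{-k}/k$.

### 2.2. Hulls and states

A *hull* is a relatively closed set $K\subset\mathsf D$ such that $\mathbb H\setminus K$ is a simply connected domain. Slits, fat slits with any contact angles, and the empty set are hulls.

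Let $p(z)=z+u/z+\dots$ map $\mathbb H\setminus K$ onto $\mathbb H$. The inverse map has boundary values $Z(p)\in K\cup\mathbb R$ for almost every real $p$, and they are real for $|p|>2R$. If $P$ is a real polynomial, extend $\operatorname{Im}P(p(z))$ by zero on $K$. Green's formula in the $p$-plane gives
$$
\Delta\operatorname{Im}P(p(z))=Z_*\big(P'(p)\,dp\big)\quad\text{in }\mathbb H.\tag{2.2}
$$
By Carathéodory's kernel theorem, the extended function is jointly continuous in $z$ and the Laurent coefficients of the map. In particular $\operatorname{Im}p=\eta-G\rho_K$, where $\rho_K$ is the restriction of $Z_*(dp/2\pi)$ to $\mathbb H$.

A *state* is a measure $\rho\in\mathcal M$ with $h:=\eta-G\rho\ge0$. Thus every hull is a state. For any state we put $u=V_1(\rho)$ and
$$
p(z)=z+\sum_kV_k(\rho)z^{-k}/k,
$$
so that $h=\operatorname{Im}p$ for $|z|>R$. Since $G\rho\le\eta=G\omega_1$ on $\mathsf D$, we have $2\|\rho\|^2\le u\le R^2$.

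A *datum* is a measurable family of states $(\rho_x)_{x\in\mathbb R}$ with $\int_{-\infty}^0|x|u(x)\,dx<\infty$. We set
$$
\mu_x=\int_{-\infty}^x\rho_a\,da,\qquad v_x=x\eta-G\mu_x .
$$
Because $\int G\rho_b\,d\rho_a\le u(a)/2$, we have $\|\mu_x\|^2\le\int_{-\infty}^x(x-a)u(a)\,da$, so $\mu_x\in\mathcal M$. Off one polar set, $x\mapsto v_x(z)$ is continuous and nondecreasing, its increments being integrals of $h$.

## 3. Flows in the space of states

### 3.1. Compatible pairs

To a pair $(T,\mu)$ with $\mu\in\mathcal M$ attach the function $v=\theta_T-G\mu$. We call two pairs *compatible* if
$$
(v-v')(\mu-\mu')\ge0\quad\text{as a measure.}\tag{3.1}
$$
With $w=v-v'$, integration by parts shows that (3.1) is equivalent to
$$
2\int\varphi|\nabla w|^2\le\int w^2\Delta\varphi\qquad(0\le\varphi\in C_c^\infty(\mathbb H)).\tag{3.2}
$$
By Rellich's theorem and lower semicontinuity, compatibility is preserved under weak limits in $\mathcal E$.

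A *solution* is a family $(\mu_T)$ such that all the pairs $(T,\mu_T)$ are compatible with each other. In the setting of [1], $\mu_T$ corresponds to the area measure of the fat slit divided by $\pi$.

**Lemma 1.** *For compatible pairs put $\nu=\mu-\mu'$ and $\omega=\omega_{T-T'}$.*

*(a) $\|\nu\|\le\|\omega\|$.*

*(b) If $\omega\ge0$, then $\nu\ge0$ and $G\nu\le G\omega$ on $\mathbb H$. In particular $v\ge v'$ on $\mathsf D$.*

*Proof.* The function $W=G(\omega-\nu)$ equals $v-v'$ on $\mathsf D$. Hence
$$
0\le\int W\,d\nu\le\|\omega\|\|\nu\|-\|\nu\|^2,
$$
which is (a). If $\omega\ge0$, the negative part $W_-$ satisfies
$$
-\frac1{2\pi}\int|\nabla W_-|^2=\int W_-\,d(\omega-\nu)\ge0,
$$
so $W\ge0$. For $0\le\varphi\in C_c^\infty(\mathbb H)$,
$$
\int\varphi\,(1-W/\varepsilon)_+\,d(\nu-\omega)\ge-\frac1{2\pi}\int_{0<W<\varepsilon}|\nabla W||\nabla\varphi|\longrightarrow0\qquad(\varepsilon\to0).
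$$
Thus $\nu\ge\omega\ge0$ on $\{W=0\}$. On $\{W>0\}$ we have $\nu\ge0$ by (3.1). ∎

We record a consequence. Suppose that the pairs $(xe,\mu_x)$, $x\in\mathbb Q$, are compatible. By Lemma 1, $\mu_x$ extends to an increasing Lipschitz curve in $\mathcal E$. Its derivative exists almost everywhere and is a state. If moreover
$$
\int_{-\infty}^0V_1(\mu_x)\,dx<\infty,\tag{3.3}
$$
then $\mu_x\to0$ as $x\to-\infty$, and the curve comes from a datum.

### 3.2. Uniqueness

**Lemma 2.** *Fix a datum, a time $T$, and an open interval $J\supset[T_1-c(T),T_1+c(T)]$. At most one $\mu\in\mathcal M$ makes $(T,\mu)$ compatible with $(xe,\mu_x)$ for all rational $x\in J$.*

*Proof.* Let $\mu,\mu'$ be two such measures. By (2.1) and Lemma 1(b), there are rationals $a,b\in J$ with $v_a\le v,v'\le v_b$ on $\mathsf D$. Since $v_x(z)$ is continuous in $x$, the set $\{v>v'\}\cap\mathsf D$ is, up to a polar set, the union of the sets $\{v>v_x>v'\}\cap\mathsf D$ with rational $x\in J$.

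On each of these sets $\mu\ge\mu_x\ge\mu'$. The same argument applies to $\{v<v'\}$. So $(T,\mu)$ and $(T,\mu')$ are compatible, and Lemma 1(a) gives $\mu=\mu'$. ∎

### 3.3. Existence

Let $\alpha(a,z)\in[0,1]$ be measurable and vanish for large $a$. Put $\mu^\alpha=\int\alpha(a,\cdot)\rho_a\,da$ and
$$
F(T)=\sup_\alpha J_T(\alpha),\qquad J_T(\alpha)=2\iint(\theta_T-v_a)\,\alpha\,d\rho_a\,da-\|\mu^\alpha\|^2 .\tag{3.4}
$$

**Theorem 1.** *Every datum extends to exactly one solution with $\mu_{xe}=\mu_x$. It has the following properties.*

*(i) The supremum (3.4) is attained, with $\mu^\alpha=\mu_T$. In any finite number of times, $\mu_T$ is Lipschitz in $\mathcal E$, $F$ is convex, and $\partial_kF=V_k(\mu_T)$.*

*(ii) For each $T$, the curve $x\mapsto\mu_{T+xe}$ comes from a datum, whose solution is $T'\mapsto\mu_{T+T'}$. Thus the flows commute and are invertible.*

*(iii) If data converge in the sense that $\mu^n_x\to\mu_x$ weakly in $\mathcal E$ for all $x$, then $\mu_T^n\to\mu_T$ weakly for all $T$.*

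*Proof.* Uniqueness is Lemma 2. For existence, first restrict $\alpha$ to $a\le A$. There $\eta$ and $v_a$ are integrable for the measure $d\mathcal P=d\rho_a\,da$, since $|v_a|\le|a|\eta+G\mu_A$. The functional $J_T$ is concave and weak-$*$ upper semicontinuous, so it has a maximizer $\alpha_T$. With $v_T=\theta_T-G\mu^{\alpha_T}$, maximizers are characterized by
$$
\alpha_T=1\ \text{ where }v_T>v_a,\qquad \alpha_T=0\ \text{ where }v_T<v_a,\qquad\mathcal P\text{-a.e.}\tag{3.5}
$$
It follows that $(v_T-v_{T'})(\alpha_T-\alpha_{T'})\ge0$, which gives (3.1).

For $T=xe$ with $x\le A$, the function $\mathbf 1_{a<x}$ satisfies (3.5). If $A\ge T_1+c(T)$, Lemma 1(b) gives $v_T\le v_A$ on $\mathsf D$. Then (3.5) also holds for $a>A$, and $\alpha_T$ is an unrestricted maximizer. This proves existence.

Lemma 1(a) gives the Lipschitz bound. The function $F$ is a supremum of affine functions, and its subgradient $(V_k(\mu_T))$ is continuous. This proves (i).

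Compatibility depends only on differences of times, and $\mu_T\le\mu_{T_1+c(T)}$ gives (3.3). This proves (ii).

In (iii), the measures $\mu^n_T$ are bounded by Lemma 1(a). Every weak limit is compatible with all $(xe,\mu_x)$, so Lemma 2 identifies it. ∎

Part (iii) settles the passage from fat slits to slits. Suppose that hulls $K_x^n$, empty for $x<x_0$, converge to $K_x$ in the sense of Carathéodory for almost every $x$. Then the solutions converge at all times.

## 4. The dispersionless KP hierarchy

### 4.1. Linearized flows

A Lipschitz map from $\mathbb R^n$ to a Hilbert space is differentiable almost everywhere. At a point of differentiability of a solution, put
$$
\rho_k=\partial_k\mu_T,\qquad h_k=\partial_kv_T=\operatorname{Im}z^k-G\rho_k .
$$
Then $\rho=\rho_1$ is the state at that point and $h=h_1$. Lemma 1(b), applied in the directions $C_ke\pm e_k$, gives
$$
|\rho_k|\le C_k\rho,\qquad |G(\omega_k-\rho_k)|\le C_kG(\omega_1-\rho)\le C_kh .\tag{4.1}
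$$
Outside $\mathsf D$ we have $\operatorname{Im}z^2-G\omega_2=2\operatorname{Re}(z+R^2/z)\,(\eta-G\omega_1)$. Hence $|h_2|\le4\max(R,|z|)\,h$ on $\mathbb H$.

Write $\rho_2=s\rho$. Inequality (3.2) passes to difference quotients. So $(\alpha h+\beta h_2)(\alpha+\beta s)\ge0$ holds $\rho$-almost everywhere, for all rational $\alpha,\beta$. Two linear forms with a nonnegative product are proportional, and therefore
$$
h_2\,\rho=h\,\rho_2 .\tag{4.2}
$$
This is the analogue of the nonlinear dispersion relations of [10].

### 4.2. The area theorem

Fix $T_3,T_4,\dots$ and write $F_{jk}=V_k(\rho_j)$. The dKP equation is the vanishing of
$$
\gamma=\tfrac12F_{22}-\tfrac23F_{13}-F_{11}^2 .
$$
On $\{h>0\}$ define
$$
\sigma=h_2/h,\qquad Y=\nabla h_2-\sigma\nabla h,\qquad E=Y-2h\,(\partial_\eta h,-\partial_\xi h).
$$
Set all three equal to zero on $\{h=0\}$. There $\nabla h=\nabla h_2=0$ almost everywhere.

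**Theorem 2.** *For almost every $(x,y)$,*
$$
\gamma=\frac1{2\pi}\int_{\mathbb H}|E|^2+\frac43\int h^3\,d\rho .\tag{4.3}
$$
*Moreover, $\gamma=0$ if and only if the state is a hull $K$. In that case, whenever $\mu_T$ is differentiable in $(T_1,T_k)$,*
$$
\partial_kv_T=\operatorname{Im}B_k(p(z))\quad\text{on }\mathbb H\setminus K.\tag{4.4}
$$

Equations (4.4) are the hierarchy in the potential form $\partial_k\Omega=B_k$ of [1]. Cross-differentiation gives (1.1).

*Proof.* Take a point of differentiability at which $F_{12}=F_{21}$. We integrate
$$
|E|^2=|Y|^2+4h^2|\nabla h|^2-4h\,(\partial_\xi h_2\,\partial_\eta h-\partial_\eta h_2\,\partial_\xi h)
$$
over the half-disk of radius $L>R$. Both $h$ and $h_2$ are bounded there, have square integrable gradients, and vanish on the real axis.

By (4.2), the field $hY=h\nabla h_2-h_2\nabla h$ is divergence free. Test it against the bounded function $\sigma_\varepsilon=h_2/(h+\varepsilon)$. We have
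$$
hY\cdot\nabla\sigma_\varepsilon=\frac h{h+\varepsilon}\big(|Y|^2+(\sigma-\sigma_\varepsilon)Y\cdot\nabla h\big).
$$
Dominated convergence gives $\int|Y|^2=\int_{|z|=L}\sigma h^2\,{*d\sigma}$, where $*d\sigma$ is the outward normal derivative times arc length.

The second term of $|E|^2$ equals $\frac43\nabla h^3\cdot\nabla h$, and the third is a Jacobian. Hence
$$
\int_{|z|<L}|E|^2+\frac{8\pi}3\int h^3d\rho=\int_{|z|=L}\Big(\sigma h^2\,{*d\sigma}+\tfrac43h^3\,{*dh}+2h^2\,dh_2\Big).\tag{4.5}
$$

On the arc write $p=P+ih$ and $h_2=2Ph+\epsilon$. Comparing Laurent series gives $\epsilon=\operatorname{Im}(\gamma z^{-2}+O(z^{-3}))$. Put $\kappa=\epsilon/h$, so that $\sigma=2P+\kappa$. Since $*dP=dh$ and $*dh=-dP$, the form in (4.5) equals
$$
\tfrac83\,d(Ph^3)+2Ph^2\,{*d\kappa}+2\kappa h^2\,dh+2h^2\,d\epsilon+\kappa h^2\,{*d\kappa}.
$$
The first term integrates to zero, and the integral of the last tends to zero as $L\to\infty$. To leading order, at $z=re^{i\phi}$,
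$$
p=z,\qquad \epsilon=-\gamma r^{-2}\sin2\phi,\qquad \kappa=-2\gamma r^{-3}\cos\phi .
$$
The three middle terms therefore contribute $\frac32\pi\gamma$, $-\frac12\pi\gamma$ and $\pi\gamma$. This proves (4.3).

Suppose that $\gamma=0$. Then $E=0$, so the map $z\mapsto(h_2,h^2)$ has Jacobian $4h^2|\nabla h|^2\ge0$. Its differential vanishes almost everywhere on the set where the Jacobian vanishes. A planar $W^{1,2}_{\rm loc}$ map with these properties has a continuous representative, by the Vodop'yanov–Gol'dshtein theorem [14]. Since $h$ is subharmonic, it is continuous.

The set $U=\{h>0\}$ is thus open, and $\rho(U)=0$ by (4.3). So $h$ and $h_2$ are harmonic in $U$. The set $U$ contains $\mathbb H\setminus\mathsf D$, and by the maximum principle it has no bounded component.

The equation $E=0$ says that $f=\sigma/2+ih$ is holomorphic in $U$. Near infinity $f=p$. The map $f:U\to\mathbb H$ is proper, because $h\to0$ at finite boundary points. It is bounded on bounded sets, so it takes large values exactly once. Hence it is conformal, and $K=\mathbb H\setminus U$ is a hull with $\rho=\rho_K$.

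Conversely, let $\rho=\rho_K$. By (4.1), $h_k$ is harmonic off $K$ and tends to zero on $K\cup\mathbb R$. At infinity it equals $\operatorname{Im}z^k+o(1)$. The maximum principle gives (4.4). For $k=2$ this means $\epsilon=0$, so $\gamma=0$. ∎

### 4.3. Classical solutions

Let $S=(0,S_2,\dots,S_n)$ and $B=\sum S_kB_k$.

**Theorem 3.** *Let hulls $K_{x,s}$ be given for $|x|<a\le\infty$ and $0\le s<s_0$. Suppose that the Laurent coefficients of their maps $z(p;x,s)$ are $C^2$, and that $\partial_sz=\{B,z\}$. Take any datum equal to $K_{x,0}$ for $|x|<a$. Then its solution has the state $K_{x,s}$ at time $xe+sS$ whenever $|x|+Cs<a$, where $C=C(R,S)$.*

*Proof.* Write the Lax equation as $\partial_sz=\partial_x(z\,\partial_pB)-\partial_p(z\,\partial_xB)$ and test it in $(x,s)$. The result is an identity between holomorphic functions of $p$, so it holds throughout $\mathbb H$. Since $z-p$ is bounded, it passes to the boundary values.

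Thus $Z$ solves a transport equation with a $C^1$ divergence-free field. It is therefore constant on almost every characteristic
$$
\dot x=-\partial_pB,\qquad \dot p=\partial_xB .
$$
Keep only the characteristics with $Z\in\mathbb H$, and give them the invariant measure $dx\,dp/2\pi$. They stay in $|p|\le2R$, so their speed is at most some $C_0=C_0(R,S)\ge c(S)$. Take $C=2C_0$.

Let $X=(x,s)$ with $|x|+Cs<a$. Let $X'=(x',0)$ lie in a small neighbourhood of the base $|x'-x|\le C_0s$. Define $\mu_X-\mu_{x'}$ as the image under $Z$ of the signed flux of characteristics through the segment $X'X$. A characteristic counts $+1$ if it passes to the right of $X'$ and to the left of $X$, and $-1$ in the opposite case.

The measure $\mu_X$ does not depend on $x'$. It lies between the values of $\mu_{x'}$ at the two ends of the base, so it belongs to $\mathcal M$. Its derivatives in $x$ and $s$ are $Z_*(dp/2\pi)$ and $Z_*(\partial_pB\,dp/2\pi)$.

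By (2.2), $v_X(z)$ has $X$-gradient $(\operatorname{Im}p,\operatorname{Im}B(p))$, extended by zero on $K_X$. This gradient is continuous in $(z,X)$. Along a characteristic we have $Z\in K_X$, so $v_X(Z)$ is constant along it. Also $v_X$ is nondecreasing in $x$.

Consequently $v_X(Z)\ge v_{X'}(Z)$ for characteristics counted $+1$, and the reverse inequality holds for those counted $-1$. This is (3.1). Lemma 2 now identifies $\mu_X$ with $\mu_{xe+sS}$. ∎

In particular, the $C^2$ solutions of the kinds considered in [1] and [2] are local pieces of global solutions.

## 5. The tau-function and its limit

### 5.1. The Coulomb gas

For discrete $m$, (1.3) is the KP soliton formula [15] with parameters $z_j,\bar z_j$ and times $-iT_k/\hbar$. The first Hirota equation reads
$$
\hbar^2F^\hbar_{1111}+6(F^\hbar_{11})^2-3F^\hbar_{22}+4F^\hbar_{13}=0.\tag{5.1}
$$
It extends to general $m$ by approximation, and it implies (1.2).

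From now on the measures $m_\hbar$ are carried by $\mathsf D$, and we assume the following bound on the data:
$$
\sup_\hbar F^\hbar(xe)=\sup_\hbar\int_{-\infty}^x(x-a)\,u^\hbar(a,0,0)\,da<\infty\qquad\text{for each }x.\tag{5.2}
$$
The functions $F^\hbar$ are convex and nonnegative, and $F^\hbar(T)\le F^\hbar((T_1+c(T))e)$. So they and their first derivatives are locally bounded, uniformly in $\hbar$.

Regard $\tau$ as the partition function of a random configuration $\mathcal S=\{z_1,\dots,z_n\}$. Its weight with respect to $\bigoplus_n m^{\otimes n}/n!$ is
$$
w_T(\mathcal S)=\exp\Big(\frac2\hbar\sum_j\theta_T(z_j)-H(\mathcal S)\Big),\qquad H(\mathcal S)=\sum_{i\ne j}g(z_i,z_j).
$$
Put $\Xi=\hbar\sum_j\delta_{z_j}$ and $\mu_T^\hbar=\mathbb E\,\Xi$. Then $\partial_kF^\hbar=V_k(\mu^\hbar_T)$. We write $\mu^\hbar\to\mu$ if $\eta\mu^\hbar\to\eta\mu$ weakly on the closure of $\mathsf D$. This implies convergence of all the moments $V_k$.

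By Cauchy's determinant formula, the process is determinantal with a Hermitian kernel. Its two-point function is therefore at most the product of the one-point functions [16]. For bounded $f\ge0$ this gives
$$
\operatorname{Var}\int\eta f\,d\Xi\le\hbar\int\eta^2f^2\,d\mu_T^\hbar=O(\hbar).\tag{5.3}
$$

**Lemma 3.** *For each $T$, every sequence $\hbar\to0$ has a subsequence along which $\mu_T^\hbar\to\mu\in\mathcal M$.*

*Proof.* Writing $\tau^2$ as an integral over unions $\mathcal S=\mathcal S_1\sqcup\mathcal S_2$, we get
$$
\tau\ge\mathbb E\sum_{\mathcal S=\mathcal S_1\sqcup\mathcal S_2}\exp\Big(2\sum_{z\in\mathcal S_1,\ \zeta\in\mathcal S_2}g(z,\zeta)\Big).
$$
The mean of the exponent over the $2^n$ splittings is $H/2$. Jensen's inequality gives
$$
\hbar^2\,\mathbb E(H+n\log4)\le2F^\hbar .
$$

Spread each $\delta_{z_j}$ uniformly over the circle of radius $\frac12\eta_je^{-\eta_j/\hbar}$ about $z_j$. Mutual energies do not increase, and the self-energy becomes $\log4+\eta_j/\hbar$. By convexity, the mean $\tilde\mu^\hbar$ of the spread measure satisfies
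$$
\|\tilde\mu^\hbar\|^2\le2F^\hbar+\int\eta\,d\mu_T^\hbar\le C.
$$
Testing against a cutoff of $\min(\eta,2\delta)$ gives $\int_{\eta<\delta}\eta\,d\mu^\hbar_T\le C\sqrt\delta$. So no mass of $\eta\mu_T^\hbar$ escapes to the real axis. The radii tend to zero, so a limit $\mu$ is also a vague limit of $\tilde\mu^\hbar$. Hence it has finite energy. ∎

**Lemma 4.** *If $\mu_T^\hbar\to\mu$ and $\mu^\hbar_{T'}\to\mu'$ along a common sequence, then $(T,\mu)$ and $(T',\mu')$ are compatible.*

*Proof.* Sample independent configurations at the times $T$ and $T'$, and put $\nu^\hbar=\Xi-\Xi'$. Exchange the parts of the two configurations that lie in a disk $A$. This involution preserves the reference measure. The interactions within $A$ and within $A^c$ are merely permuted, so the joint weight is multiplied by $\exp(-2X_A/\hbar^2)$, where
$$
X_A=\int_A\theta_{T-T'}\,d\nu^\hbar-\int_A\int_{A^c}g\,d\nu^\hbar d\nu^\hbar .
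$$
Thus $\mathbb E\exp(-2X_A/\hbar^2)=1$, and $\mathbb EX_A\ge0$ whenever $X_A$ is integrable.

Let $A$ have a small radius $\ell$. Integrate over its centre with density $\varphi/\pi\ell^2$, where $0\le\varphi\in C_c^\infty(\mathbb H)$. We obtain
$$
\mathbb E\Big[\int\varphi_\ell\,\theta_{T-T'}\,d\nu^\hbar-\iint k_\ell\,g\,d\nu^\hbar d\nu^\hbar\Big]\ge0.\tag{5.4}
$$
Here $\varphi_\ell(z)$ is the mean of $\varphi$ over the disk $A_z$ centred at $z$, and
$$
k_\ell(z,\zeta)=\frac1{\pi\ell^2}\int_{A_z\setminus A_\zeta}\varphi .
$$
We have $k_\ell=O(|z-\zeta|/\ell)$, and $k_\ell$ vanishes for $z$ outside a compact subset of $\mathbb H$. Hence $k_\ell g/(\operatorname{Im}z\operatorname{Im}\zeta)$ extends continuously to the closure of $\mathsf D\times\mathsf D$. This also justifies the use of Fubini's theorem above.

Approximate this continuous kernel by sums of products and use (5.3). In the limit, (5.4) holds with $\nu=\mu-\mu'$ in place of $\nu^\hbar$.

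Finally let $\ell\to0$. The kernels $k_\ell$ are bounded and tend to $\varphi(z)$ off the diagonal. Since $\mu+\mu'$ has finite energy, dominated convergence gives $\int\varphi\,(\theta_{T-T'}-G\nu)\,d\nu\ge0$. ∎

### 5.2. The zero-dispersion limit

**Theorem 4.** *Under (5.2), every sequence $\hbar\to0$ has a subsequence along which $\mu^\hbar_T\to\mu_T$ for all $T$, where $(\mu_T)$ is the solution of some datum. Put $u=F_{11}$. On every $(x,y)$-plane, along this subsequence,*
$$
u^\hbar\rightharpoonup u\ \text{ in }L^2_{\rm loc},\qquad (u^\hbar-u)^2\to\gamma\ \text{ as measures.}\tag{5.5}
$$
*Conversely, the function $F$ of any datum is a limit of functions $F^\hbar$ with finitely supported $m_\hbar$.*

*Proof.* Choose a subsequence along which $\mu^\hbar_{xe}$ converges for all rational $x$. The limits are compatible by Lemma 4. They satisfy (3.3) by (5.2), monotonicity in $x$ and Fatou's lemma. So they define a datum.

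For any $T$, Lemmas 3, 4 and 2 show that $\mu_T$ is the only limit point of $\mu^\hbar_T$. Therefore $\partial_kF^\hbar\to\partial_kF$ pointwise and locally boundedly. On each $(x,y)$-plane we get $u^\hbar\to u$ in distributions, and (5.1) gives
$$
(u^\hbar)^2\to\tfrac12F_{22}-\tfrac23F_{13}=u^2+\gamma .
$$
This proves (5.5). The converse is proved in Appendix A. ∎

Thus (4.3) is the variance of the dispersive oscillations. We can now state the main result, whose hypotheses involve only the Cauchy data and the class (1.3).

**Theorem 5.** *Let $u^\hbar$ be given by (1.3), with $m_\hbar$ carried by $\mathsf D$, and assume (5.2). Suppose that*
$$
u^\hbar(\cdot,\cdot,0)\to u_0\quad\text{in }L^2_{\rm loc}(\Sigma),\qquad \Sigma=(-\infty,a)\times(-\delta,\delta),
$$
*for some $\delta>0$ and $a\le\infty$. Then for every real $t$, the whole family $u^\hbar(\cdot,\cdot,t)$ converges weakly in $L^2_{\rm loc}$ on the region*
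$$
x+4R|y|+9R^2|t|<a .
$$
*This region is the entire plane if $a=\infty$. The limit is $\partial_x^2F$, with $F$ given by (3.4), and it depends only on $u_0$. The convergence is strong in $L^2_{\rm loc}$ of an open subset if and only if the state is a hull almost everywhere in that subset.*

*Proof.* Take any limit solution given by Theorem 4. By (5.5), $\gamma=0$ almost everywhere in $\Sigma$ at $t=0$. By Theorem 2 the states there are hulls, and $h_2=\operatorname{Im}p^2$.

For the Lipschitz functions $V_k(x,y)=V_k(\mu_{(x,y,0,\dots)})$, the Laurent expansion of this identity reads
$$
\frac2{k+1}\,\partial_xV_{k+1}=\frac1k\,\partial_yV_k-\sum_{i+j=k}\frac{\partial_xV_i\,\partial_xV_j}{ij},\qquad k\ge1.\tag{5.6}
$$
Also $\partial_xV_1=u_0$, and every $V_k$ tends to zero as $x\to-\infty$. By induction, $u_0$ determines all the $V_k$ on $\Sigma$. Hence it determines $p(z;x,y)$ for almost every $(x,y)$.

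A hull is determined by the Laurent series of its conformal map. So $u_0$ determines the state almost everywhere in $\Sigma$. Integrating in $x$ and using continuity in $y$, we see that it determines $\mu_x$ for all $x<a$.

By Lemma 2, all limit solutions coincide for $T_1+c(T)<a$. This proves convergence of the whole family. The last assertion follows from (5.5) and Theorem 2. ∎

Theorems 2–4 also show that every classical hull solution, $C^2$ in $(x,y,t)$, is locally a strong limit of multi-soliton solutions.

## 6. Examples

By Theorem 4, $u_0$ occurs in Theorem 5 whenever it comes from a solution whose states on $\Sigma$ are hulls.

**Vertical slits.** Let $u_0(x)\ge0$ be bounded and measurable, with $\int_{-\infty}^0|x|u_0\,dx<\infty$. Take $K_x=(0,i\sqrt{2u_0(x)}\,]$. Since $\operatorname{Im}z^2$ vanishes on these slits, $F$ does not depend on $y$. Theorem 5 applies with $a=\infty$, and (3.4) is a variational problem of Lax–Levermore type.

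**Data depending on a function of two variables.** On $\mathbb R^4=\{(\xi,\zeta):\zeta\in\mathbb R^3\}$ let $f(\xi,|\zeta|)\ge0$ be smooth, compactly supported and nonincreasing in $|\zeta|$. Put $Q=\xi^2+|\zeta|^2+\psi$, where $\Delta\psi=f$ and $\psi\to0$ at infinity.

Let $\tilde v$ be the largest subharmonic function below both $Q$ and $x+2y\xi$. By the standard theory of the obstacle problem [17], $\tilde v\in C^1$, the set $\{\tilde v=Q\}$ is compact, and
$$
\Delta\tilde v=(8+f)\mathbf 1_{\{\tilde v=Q\}},\qquad \tilde v-x-2y\xi\to0\ \text{ at infinity.}
$$
Let $K_{x,y}\subset\mathbb H$ be the section of the contact set, with $\eta=|\zeta|$. Then $v=\eta\tilde v$ equals $\theta_T-G\mu$, where $2\pi\mu=\eta(8+f)\mathbf 1_{K_{x,y}}$.

These pairs are compatible, since $\mu'=0$ wherever $v>v'$. For $x$ bounded above and $y$ bounded, the sets $K_{x,y}$ lie in a fixed $\mathsf D$, and they are empty for $x\ll0$. By Lemma 2 the pairs are part of a solution on a half-strip $\Sigma$.

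The function $\partial_{\zeta_1}(Q-\tilde v)$ is superharmonic on $\{\tilde v<Q,\ \zeta_1>0\}$. It vanishes on the boundary of this set and equals $2\zeta_1+o(1)$ at infinity. Hence it is nonnegative. So $K_{x,y}$ is the region under a graph, and is a hull.

The function $h=\partial_xv$ is harmonic off $K_{x,y}$. It vanishes on $K_{x,y}$, because these sets increase with $x$. Thus the state is this hull. For $f=0$ we get half-disks and $u_0=\frac12(x+y^2)_+$. In general, by the proof of Theorem 5, $u_0$ determines $f$ on the region swept by the hulls.

**Resonant solutions.** Some restriction on the approximating family is necessary.

**Theorem 6.** *For $\hbar=1/N$ there are smooth real solutions $u^\hbar$ and $\tilde u^\hbar$ of (1.2), the first of the form (1.3), such that uniformly in $(x,y)$*
$$
u^\hbar|_{t=0}=\tfrac12(1+\hbar)\operatorname{sech}^2x,\qquad (\tilde u^\hbar-u^\hbar)|_{t=0}=O(e^{-1/\hbar}).
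$$
*For every sufficiently large $t$, no subsequence of $(\tilde u^\hbar-u^\hbar)(\cdot,\cdot,t)$ tends to zero in distributions.*

This is a macroscopic form of Zakharov's transverse instability of line solitons [18]. The proof is in Appendix B.

## 7. Concluding remarks

The flows of fat slits extend to all times once arbitrary states are allowed, and the extension is the one selected by the KP-I tau-functions (1.3). Hulls are exactly the states that carry no dispersive oscillations. Slits, arbitrary contact angles and non-uniform charge densities need no separate treatment.

Two matters remain open. We have computed the mean and variance of the oscillations, but have not shown that they are described locally by the finite-gap solutions of [4]. Also, as in [3], the data are approximated by reflectionless ones. The limit for a fixed localized $u_0$ is not treated here. Theorem 6 shows that it cannot be deduced from a general stability principle, even one allowing only exponentially small errors.

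## 8. Appendices

### Appendix A. Approximation by multi-soliton solutions

We prove the last assertion of Theorem 4. Let $\mathcal P_n$ be the restriction of $d\mathcal P=d\rho_a\,da$ to $\{|a|<n,\ \eta>1/n\}$. This is a finite measure. Let $F_n$ be the maximum of $J_T$ over functions $\alpha$ supported in this set. Truncating $\alpha_T$ and using dominated convergence, we get $F_n\to F$. It is therefore enough to approximate each $F_n$ and take a diagonal sequence.

Take $N=\lfloor|\mathcal P_n|/\hbar\rfloor$ independent points $(a_j,z_j)$ with law $\mathcal P_n/|\mathcal P_n|$. Put $q_j=v_{a_j}(z_j)$ and $m_\hbar=\sum_je^{-2q_j/\hbar}\delta_{z_j}$. The $z_j$ are almost surely distinct. Since $\tau$ has $2^N$ positive terms,
$$
F^\hbar(T)=\max_{I\subset\{1,\dots,N\}}\Big[2\hbar\sum_{j\in I}(\theta_T(z_j)-q_j)-\hbar^2\sum_{i\ne j\in I}g(z_i,z_j)\Big]+O(\hbar).
$$

For the upper bound, consider the measures $\hbar\sum_{j\in I}\delta_{(z_j,q_j)}$. By the law of large numbers they are tight and integrate $|q|$ uniformly. Every limit is the image of $\alpha\mathcal P_n$ for some $0\le\alpha\le1$. Replace $g$ by $\min(g,M)$, for which the missing diagonal is $O(M\hbar)$. Letting $\hbar\to0$ and then $M\to\infty$ gives $\limsup F^\hbar(T)\le F_n(T)$.

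For the lower bound, let $\alpha$ be a maximizer for $F_n(T)$. Include each $j$ in $I$ independently with probability $\alpha(a_j,z_j)$. The maximum is at least the mean over this choice. That mean tends almost surely to $J_T(\alpha)$, by the strong law for $U$-statistics with an integrable kernel.

Fix a sample for which both bounds hold at all rational $T$. Convexity gives locally uniform convergence. ∎

### Appendix B. Proof of Theorem 6

For $1\le j\le N$ put $\eta_j=j/N$ and
$$
c_j=\prod_{k\ne j}\left|\frac{j+k}{j-k}\right|=\frac{(N+j)!}{2\,j!^2\,(N-j)!},\qquad 1\le c_j\le(2eN/j)^{2j}\le e^{CN}.
$$
Let $E_\eta=\exp N(\eta x+i\eta^2y-\eta^3t)$. With a large constant $L$, set
$$
\varphi_j=(2\eta_jc_j)^{1/2}E_{\eta_j},\qquad \psi_j=e^{-LN}\eta_j^{1/2}E_{\eta_j/2}.
$$
Take Gram matrices in $L^2((-\infty,x],N\,dx')$, and define
$$
M=I+\operatorname{Gram}(\varphi_j),\qquad \tilde M=I+\operatorname{Gram}(\varphi_j+\psi_j).
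$$
By the Gram determinant formula [15], $\det M$ and $\det\tilde M$ are positive tau-functions of (1.2). Denote their rescaled logarithms by $F^\hbar$ and $\tilde F^\hbar$. The first has the form (1.3). At $t=0$ it is the Pöschl–Teller tau-function $(1+e^{2x})^{N(N+1)/2}$, which gives the stated initial value.

We have $\|\varphi_j\|^2=c_j|E_{\eta_j}|^2$ and $\|\psi_j\|^2=e^{-2LN}|E_{\eta_j/2}|^2$. The normalized Gram matrices of the $\varphi_j$ and of the $\psi_j$ are both unitarily equivalent to the Cauchy matrix $(2\sqrt{jk}/(j+k))$. The inverse of this matrix has diagonal entries $c_j^2$. So their eigenvalues are at least $e^{-CN}$.

*The initial data.* At $t=0$ we have $\|\psi_j\|^2\le e^{-2LN}(1+\|\varphi_j\|^2)$ for all $x,y$. Let $\Lambda=\operatorname{diag}(1+\|\varphi_j\|^2)^{-1/2}$. Then $\Lambda M\Lambda\ge e^{-CN}$. For $l\le2$, the entries of $\Lambda(\partial_x^lM)\Lambda$ are $O(N^2)$, and those of $\Lambda\,\partial_x^l(\tilde M-M)\,\Lambda$ are $O(N^2e^{-LN})$. The identity
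$$
\partial_x^2\log\det M=\operatorname{tr}(M^{-1}M_{xx})-\operatorname{tr}\big((M^{-1}M_x)^2\big)
$$
gives $\tilde u^\hbar-u^\hbar=O(e^{-N})$ once $L$ is large. Fix such an $L$.

*Large times.* Let $t/4\le x\le t/4+1$. Hadamard's inequality gives, uniformly in $y$,
$$
\limsup F^\hbar\le2t\int_0^1(\eta/4-\eta^3)_+\,d\eta+C=\frac{8t}{256}+C .
$$
For $j>N/2$ we have $\|\varphi_j\|/\|\psi_j\|\le\exp N(C+L-3t/64)$. For large $t$, the Gram matrix of the vectors $(\varphi_j+\psi_j)/\|\psi_j\|$, $j>N/2$, therefore has eigenvalues at least $e^{-CN}$. Now $\det\tilde M$ is at least any principal minor of $\operatorname{Gram}(\varphi_j+\psi_j)$. Hence
$$
\liminf\tilde F^\hbar\ge2t\int_{1/2}^1\frac{\eta-\eta^3}8\,d\eta-C_L=\frac{9t}{256}-C_L .
$$

Hadamard's inequality also shows that $F^\hbar$ and $\tilde F^\hbar$ are locally bounded. For $x\le0$ and $t\ge0$ it bounds both by
$$
2\int_0^1\eta\,\big(x+\log(2e/\eta)\big)_+\,d\eta+o(1),
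$$
and this integral tends to zero as $x\to-\infty$.

Suppose that $\tilde u^\hbar-u^\hbar\to0$ along a subsequence at time $t$. Then every weak-$*$ limit of $\tilde F^\hbar-F^\hbar$ along it is affine in $x$ and vanishes at $x=-\infty$, so it is zero. For large $t$ this contradicts the two estimates above. ∎
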